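\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{hypothesis}[teo]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Weak convergence for the stochastic heat equation:\\
a short proof by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Bardina, Jolis and
Quer-Sardanyons: if a sequence of random fields approximates the space-time
white noise and satisfies suitable moment bounds, then the corresponding
solutions of a quasi-linear heat equation on $[0,1]$ converge in law in
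$\C([0,T]\times[0,1])$. We write each solution as a fixed continuous function
of an auxiliary field with paths in $L^m$, and we obtain the convergence of
these fields by approximating one kernel with step functions. The argument
needs no tightness criterion and no estimate on the increments of the Green
function. It also removes one of the three original hypotheses and lowers the
order of the moments from $m>8$ to $m>6$, which is optimal.
\end{abstract}

\section{Introduction}

White noise is an idealization of the random forces that act on a physical
system. It is therefore natural to ask whether an equation driven by a
nearly white noise has a solution close in law to that of the idealized model.
For parabolic equations, this question was studied by Walsh
\cite{walsh-neural} and Manthey \cite{manthey1,manthey2}. Bardina, Jolis and
Quer-Sardanyons \cite{bjq} gave an answer in the uniform topology for a large
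class of non-Gaussian noises, which includes the Kac-Stroock processes and the
Donsker kernels.

Let us describe their setting. Fix $T>0$, put $Q=[0,T]\times[0,1]$, and let $W$
be a Brownian sheet on $Q$. Consider the equation
\begin{equation}\label{she}
\frac{\partial U}{\partial t}-\frac{\partial^2U}{\partial x^2}
=b(U)+\dot W \quad\text{on } Q,
\end{equation}
with Dirichlet boundary conditions, a continuous initial datum $u_0$ and a
Lipschitz drift $b:\R\to\R$. Denote by $G$ the Dirichlet heat kernel of $[0,1]$,
and set $v(t,x)=\int_0^1G_t(x,y)u_0(y)\,dy$, with $v(0,\cdot)=u_0$. The
\emph{mild} solution of (\ref{she}) (see \cite{walsh}) is the adapted process
such that
\begin{equation}\label{mild}
U(t,x)=v(t,x)+\int_0^t\!\!\int_0^1G_{t-s}(x,y)\,b(U(s,y))\,dy\,ds+X(t,x),
\end{equation}
where
$$X(t,x)=\int_0^t\!\!\int_0^1G_{t-s}(x,y)\,W(ds,dy).$$

Now let $\theta_n$, $n\in\N$, be measurable random fields with paths in $L^2(Q)$
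a.s. The approximation $U_n$ is the solution of (\ref{mild}) with $X$ replaced by
$$X_n(t,x)=\int_0^t\!\!\int_0^1G_{t-s}(x,y)\,\theta_n(s,y)\,dy\,ds.$$
As usual, we take the versions for which $U-v$ and $U_n-v$ have continuous paths.
We write $\|\cdot\|_p$ for the norm of $L^p(Q)$ and, for $f\in L^2(Q)$,
$$\theta_n(f)=\int_Qf(s,y)\,\theta_n(s,y)\,dy\,ds,\qquad
\theta_\infty(f)=\int_Qf(s,y)\,W(ds,dy).$$
The assumptions of \cite{bjq} are the following.

\begin{hypothesis}\label{hyp1}
The fields $\zeta_n(t,x)=\theta_n(\ind_{[0,t]\times[0,x]})$ converge to $W$ in
the sense of finite dimensional distributions.
\end{hypothesis}

\begin{hypothesis}\label{hyp2}
There are $q\in[2,3)$ and $C>0$ such that
$\|\theta_n(f)\|_{L^2(\Om)}\le C\|f\|_q$ for all $n\in\N$ and $f\in L^q(Q)$.
\end{hypothesis}

\begin{hypothesis}[of order $m$]\label{hyp3}
There is $C>0$ such that
$$\|\theta_n(f\ind_R)\|_{L^m(\Om)}\le C\,\|f\ind_R\|_2$$
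for all $n\in\N$, all $f\in L^2(Q)$ and all rectangles
$R=[s,s']\times[y,y']\subset Q$ with $0<s<s'<2s$ and $0<y<y'<2y$.
\end{hypothesis}

Theorem 1.4 of \cite{bjq} asserts that $U_n$ converges in law to $U$ in $\C(Q)$
when the three hypotheses hold with $m>8$. We will prove it in the following
stronger form.

\begin{teo}\label{main}
Assume that Hypothesis \ref{hyp1} holds and that Hypothesis \ref{hyp3} holds for
some $m>6$. Let $u_0$ be continuous and $b$ Lipschitz. Then $U_n-v$ converges in
law to $U-v$ in $\C(Q)$. In particular, if $u_0(0)=u_0(1)=0$, then $U_n$
converges in law to $U$ in $\C(Q)$.
\end{teo}

The condition $u_0(0)=u_0(1)=0$ is implicit in the statement of \cite{bjq}:
without it, $U$ cannot be continuous at both corners $(0,0)$ and $(0,1)$. The
first assertion of Theorem \ref{main} covers every continuous $u_0$.

Let us explain the idea. Convergence in law is easy to obtain in $L^m(Q)$,
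because the $m$-th power of the norm is an integral, which commutes with the
expectation. Thus a moment bound at each point controls the whole field. To reach
the uniform norm, we split the heat operator into two fractional powers. The
first one turns the noise into a field $Y_n$ with paths in $L^m(Q)$. The second
one maps $L^m(Q)$ into $\C(Q)$, by H\"older's inequality. Hence $U_n-v$ is a
continuous function of $Y_n$, the same for all $n$, and it is enough to prove
that $Y_n$ converges.

We now compare this with earlier work. The proof in \cite{bjq} establishes
tightness and the convergence of the finite dimensional distributions
separately. Its tightness part relies on three estimates for the increments of
$G$ \cite[Lemma B.1]{bms}, a lemma on rectangular increments
\cite[Lemma 3.2]{bjt}, and Kolmogorov's continuity and tightness criteria in the
plane. The theorem was later applied, as it stands, to noises built from a L\'evy
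sheet \cite{bmq}. The shortest related argument we know is that of Bardina and
Boukfal \cite[Theorem 3.1]{bb}, who treat general kernels and assume a moment
bound on the whole domain, like the one in Lemma \ref{moments} below. They keep
the same two steps and require the kernel to be H\"older continuous in $L^q$.
For the heat equation, this again calls for the estimates of \cite{bms} and for
$m>8$. In the present proof, one approximation argument replaces both steps, and
the only estimate on $G$ is its Gaussian upper bound.

The tools we combine are not new. The factorization is due to Da Prato,
Kwapie\'n and Zabczyk \cite{dkz}, and G\c{a}tarek and Go\l dys \cite{gg} used it
to prove tightness. For limit theorems in $L^p$ based on finite dimensional
distributions and moment conditions, see Grinblat \cite{grinblat} and Cremers
and Kadelka \cite{ck}. Our Proposition \ref{conv} is an instance of the classical
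approximation principle \cite[Theorem 3.2]{bill}, and a vector-valued form of
\cite[Lemma 2.3]{bjq}. The geometric partition in Lemma \ref{moments} is adapted
from \cite{bjt} and \cite[Proposition 4.1]{bjq}, and the reduction to the linear
equation is that of \cite[Theorem 3.5]{bjq}. What we add is the observation
that, after factorization, the approximation argument alone gives the theorem.
None of the results just mentioned is assumed below.

The paper has two more sections and an appendix. Section \ref{prel} introduces
the fractional heat kernels, and Section \ref{general} contains the proof of
Theorem \ref{main}. The Appendix, which that proof does not use, shows that the
theorem fails for $m=6$.

\section{Preliminaries}\label{prel}

The Green function $G_t(x,y)$ is continuous on $(0,\infty)\times[0,1]^2$,
symmetric in $(x,y)$, and satisfies the semigroup identity
$\int_0^1G_t(x,y)G_s(y,y')\,dy=G_{t+s}(x,y')$. It is nonnegative and dominated by
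the heat kernel of the line, so that
\begin{equation}\label{green}
0\le G_t(x,y)\le t^{-1/2},\qquad \int_0^1G_t(x,y)\,dy\le1.
\end{equation}
For $\al\in(0,1]$ and points $z=(t,x)$, $w=(s,y)$ of $Q$, define
$$K_\al(z,w)=\frac{(t-s)^{\al-1}}{\Gamma(\al)}\,G_{t-s}(x,y)\,\ind_{\{s<t\}},
\qquad \K_\al f(z)=\int_QK_\al(z,w)f(w)\,dw.$$
With the convention $X_\infty=X$, we have $X_n(z)=\theta_n(K_1(z,\cdot))$ for all
$n\in\N\cup\{\infty\}$.

\begin{lema}\label{kernel}
\begin{itemize}
\item[(i)] If $0<\al<1$, then
$\int_QK_\al(z,w)K_{1-\al}(w,w')\,dw=K_1(z,w')$ for all $z,w'\in Q$.
\item[(ii)] If $1\le p<\frac3{3-2\al}$, then $z\mapsto K_\al(z,\cdot)$ is
continuous from $Q$ to $L^p(Q)$.
\item[(iii)] If $\al>\frac3{2m}$, then $\K_\al$ is a bounded operator from
$L^m(Q)$ to $\C(Q)$.
\end{itemize}
\end{lema}

\begin{proof}
(i) Let $w'=(r,y')$. Both sides vanish if $r\ge t$. If $r<t$, the semigroup
identity and Euler's Beta integral show that the left-hand side equals
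$$\frac{G_{t-r}(x,y')}{\Gamma(\al)\Gamma(1-\al)}
\int_r^t(t-s)^{\al-1}(s-r)^{-\al}\,ds=G_{t-r}(x,y').$$

(ii) By (\ref{green}), $\int_0^1G_r(x,y)^p\,dy\le r^{-(p-1)/2}$. Hence
$$\sup_{z\in Q}\|K_\al(z,\cdot)\|_p^p\le
\Gamma(\al)^{-p}\int_0^Tr^{p(\al-1)-(p-1)/2}\,dr,$$
which is finite for $p<\frac3{3-2\al}$. If $z_j\to z=(t,x)$, then
$K_\al(z_j,w)\to K_\al(z,w)$ for every $w=(s,y)$ with $s\ne t$. The above bound
also holds for an exponent slightly larger than $p$, so the convergence takes
place in $L^p(Q)$, by Vitali's theorem.

(iii) The exponent $p=\frac m{m-1}$ satisfies the condition in (ii). Apply
H\"older's inequality.
\end{proof}

In particular, $\K_1$ maps $L^2(Q)$ into $\C(Q)$, so $X_n=\K_1\theta_n$ has
continuous paths for $n\in\N$.

\section{Proof of the general result}\label{general}

Throughout this section, the assumptions of Theorem \ref{main} are in force. We
first extend the moment bound from the rectangles of Hypothesis \ref{hyp3} to the
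whole of $Q$. This shows, incidentally, that Hypothesis \ref{hyp2} follows from
Hypothesis \ref{hyp3}.

\begin{lema}\label{moments}
For each $q\in(2,\infty)$ there is a constant $M$ such that
$$\|\theta_n(f)\|_{L^m(\Om)}\le M\|f\|_q\qquad
\text{for all } n\in\N\cup\{\infty\},\ f\in L^q(Q).$$
\end{lema}

\begin{proof}
For $n=\infty$, this holds because $\theta_\infty(f)$ is a centered Gaussian
variable with variance $\|f\|_2^2$. Let $n\in\N$ and $\rho=2/3$. Up to null sets,
the rectangles
$$R_{ij}=[T\rho^{i+1},T\rho^i]\times[\rho^{j+1},\rho^j],\qquad i,j\ge0,$$
form a partition of $Q$, and Hypothesis \ref{hyp3} applies to each of them. Since
$f\theta_n\in L^1(Q)$ a.s., we have
$\theta_n(f)=\sum_{i,j}\theta_n(f\ind_{R_{ij}})$ a.s. The inequalities of
Minkowski and H\"older give
$$\|\theta_n(f)\|_{L^m(\Om)}\le C\sum_{i,j}\|f\ind_{R_{ij}}\|_2
\le C\|f\|_q\sum_{i,j}|R_{ij}|^{\frac12-\frac1q}.$$
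The last series converges, because $|R_{ij}|\le T\rho^{i+j}$ and $q>2$.
\end{proof}

Since $m>6$, we can now fix $\al$ and then $q$ such that
\begin{equation}\label{exponents}
\frac3{2m}<\al<\frac14,\qquad 2<q<\frac3{1+2\al}.
\end{equation}
(For $m>8$, one may take $\al=1/5$ and $q=2.1$.) By Lemma \ref{kernel} (ii), the
functions $k_z=K_{1-\al}(z,\cdot)$ depend continuously on $z$ as elements of
$L^q(Q)$. Define
$$Y_n(z)=\theta_n(k_z),\qquad z\in Q,\quad n\in\N\cup\{\infty\}.$$
By Lemma \ref{moments}, each $Y_n$ is continuous in $L^m(\Om)$. So it has a
jointly measurable version, which we use, and $E\|Y_n\|_m^m<\infty$.

\begin{prop}\label{conv}
The fields $Y_n$ converge in law to $Y_\infty$ in $L^m(Q)$.
\end{prop}

\begin{proof}
Call a \emph{step function} any finite linear combination of indicators of
rectangles $[0,t]\times[0,x]$. Such functions are dense in $L^q(Q)$, and
$z\mapsto k_z$ is uniformly continuous. Hence, given $\ep>0$, there are a Borel
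partition $A_1,\dots,A_N$ of $Q$ and step functions $f_1,\dots,f_N$ such that
\begin{equation}\label{step}
\|k_z-f_i\|_q\le\ep\qquad\text{for all } z\in A_i.
\end{equation}
Put $Y_n^\ep=\sum_{i=1}^N\theta_n(f_i)\ind_{A_i}$. By Tonelli's theorem and Lemma
\ref{moments}, for all $n\in\N\cup\{\infty\}$,
\begin{equation}\label{error}
E\|Y_n-Y_n^\ep\|_m^m=\sum_{i=1}^N\int_{A_i}E|\theta_n(k_z-f_i)|^m\,dz
\le T(M\ep)^m.
\end{equation}
On the other hand, $Y_n^\ep$ is a fixed linear function of finitely many values
of $\zeta_n$, and $Y_\infty^\ep$ is the same function of the corresponding values
of $W$. By Hypothesis \ref{hyp1}, $Y_n^\ep$ converges in law to $Y_\infty^\ep$ in
$L^m(Q)$. Together with (\ref{error}), this gives, for any bounded $1$-Lipschitz
function $F:L^m(Q)\to\R$,
$$\limsup_{n\to\infty}|EF(Y_n)-EF(Y_\infty)|\le2\,T^{1/m}M\ep.$$
Since $\ep$ is arbitrary and such functions determine convergence in law, the
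proposition follows.
\end{proof}

We can now deal with the linear equation.

\begin{teo}\label{linear}
The process $X$ has a continuous version, and $X_n$ converges in law to it in
$\C(Q)$.
\end{teo}

\begin{proof}
By Lemma \ref{kernel} (iii) and (\ref{exponents}), the map
$\K_\al:L^m(Q)\to\C(Q)$ is continuous. So $\K_\al Y_n$ converges in law to
$\K_\al Y_\infty$ in $\C(Q)$, by Proposition \ref{conv}. It remains to check the
factorization formula: for each $z\in Q$ and $n\in\N\cup\{\infty\}$,
\begin{equation}\label{factor}
\K_\al Y_n(z)=X_n(z)\quad\text{a.s.}
\end{equation}
This is Lemma \ref{kernel} (i) together with an exchange of integrals, which we
justify as follows. With the notation of the previous proof, linearity gives
$$\K_\al Y_n^\ep(z)=\theta_n(h^\ep),\qquad\text{where}\quad
h^\ep=\sum_{i=1}^N\Big(\int_{A_i}K_\al(z,w)\,dw\Big)f_i.$$
By Lemma \ref{kernel} (i), Minkowski's integral inequality and (\ref{step}),
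$$\|h^\ep-K_1(z,\cdot)\|_q\le\sum_{i=1}^N\int_{A_i}K_\al(z,w)\,\|f_i-k_w\|_q\,dw
\le\ep\,\|K_\al(z,\cdot)\|_1.$$
Thus, as $\ep\to0$, Lemma \ref{moments} shows that $\theta_n(h^\ep)\to X_n(z)$ in
$L^m(\Om)$, while (\ref{error}) shows that $\K_\al Y_n^\ep(z)\to\K_\al Y_n(z)$ in
$L^m(\Om)$. This proves (\ref{factor}).
\end{proof}

Finally, we add the drift and the initial condition.

\begin{proof}[Proof of Theorem \ref{main}]
Let $L>0$ be a Lipschitz constant for $b$, and equip $\C(Q)$ with the equivalent
norm $\|g\|_*=\sup_{(t,x)\in Q}e^{-2Lt}|g(t,x)|$. Since $v$ is bounded and
measurable, $B(g)=\K_1[b(v+g)]$ defines a map from $\C(Q)$ to itself, by Lemma
\ref{kernel} (iii). By (\ref{green}),
$$|B(g)-B(g')|(t,x)\le L\,\|g-g'\|_*\int_0^te^{2Ls}\,ds
\le\tfrac12\,e^{2Lt}\,\|g-g'\|_*,$$
so $B$ is a contraction with constant $\frac12$. Therefore, for each
$\eta\in\C(Q)$, the equation $g=B(g)+\eta$ has a unique solution $g=\psi(\eta)$
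in $\C(Q)$, and $\|\psi(\eta)-\psi(\eta')\|_*\le2\|\eta-\eta'\|_*$.

The mild equations state precisely that
$$U_n-v=\psi(X_n)\qquad\text{and}\qquad U-v=\psi(X)\qquad\text{a.s.}$$
The first assertion now follows from Theorem \ref{linear} and the continuity of
$\psi$.

If $u_0(0)=u_0(1)=0$, the odd $2$-periodic extension of $u_0$ is bounded and
uniformly continuous, and $v(t,\cdot)$ is its convolution with the heat kernel of
the line. Hence $v\in\C(Q)$, and adding $v$ gives the second assertion.
\end{proof}

\appendix
\section{Appendix}

We show here that the restriction $m>6$, which entered only through
(\ref{exponents}), cannot be relaxed.

\begin{prop}
There is a sequence of noises that satisfies Hypotheses \ref{hyp1} and
\ref{hyp2}, and Hypothesis \ref{hyp3} with $m=6$, for which the solutions with
$u_0=0$ and $b=0$ do not converge in law in $\C(Q)$.
\end{prop}

\begin{proof}
Take any sequence $\theta_n$ as in Theorem \ref{main}, for instance the Donsker
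kernels built from independent random signs \cite[Section 5]{bjq}. Divide $Q$
into $n^3$ cells $S$ of size $Tn^{-2}\times n^{-1}$. Choose one of them, $S_n$,
uniformly at random, and put $\beta_n=n^2\ind_{S_n}$. Then $\|\beta_n\|_1=T/n$
and, by the Cauchy-Schwarz inequality,
$$E\Big|\int_Qf\beta_n\Big|^6=n^9\sum_S\Big|\int_Sf\Big|^6
\le T^3\sum_S\|f\ind_S\|_2^6\le T^3\|f\|_2^6.$$
These two facts and Lemma \ref{moments} show that $\theta_n+\beta_n$ satisfies
the three hypotheses with $m=6$. The corresponding solution is $X_n+D_n$, where
$D_n=\K_1\beta_n$.

By (\ref{green}) and the symmetry of $G$, we have $\|D_n\|_1\le T^2/n$. Write
$S_n=[t-Tn^{-2},t]\times I$, and let $x$ be the midpoint of $I$. Comparison with
the first Dirichlet eigenfunction of $I$, through the maximum principle, gives
$\int_IG_r(x,y)\,dy\ge e^{-\pi^2n^2r}$. Therefore
$$\|D_n\|_\infty\ge D_n(t,x)\ge n^2\int_0^{Tn^{-2}}e^{-\pi^2n^2r}\,dr
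=\frac{1-e^{-\pi^2T}}{\pi^2}=:c>0.$$
On a compact subset of $\C(Q)$, the functions with $\|g\|_\infty\ge c$ have $L^1$
norms bounded away from zero. So, for large $n$, $D_n$ lies outside that set with
probability one, and the sequence $D_n$ is not tight. Since $X_n$ is tight by
Theorem \ref{linear}, the sequence $X_n+D_n$ is not tight, and it cannot converge
in law.
\end{proof}

\end{document}
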